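\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[text={425pt,665pt},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}

\begin{document}
\title[The critical dimension for pathological solutions]
{The critical dimension for pathological viscosity solutions of Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

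\begin{abstract}
We prove that a continuous viscosity solution of $H(Du)=f$ determines $f$, for every continuous autonomous Hamiltonian $H$, if and only if the dimension is at most two. In dimension three we construct a smooth bounded $H$ and a function $u$, with any prescribed modulus of continuity weaker than Lipschitz, such that $H(Du)=c$ for all $c\in[1,2]$. This settles both dimensions left open by the four-dimensional example of Tran and Yu.
\end{abstract}
\maketitle

\section{Introduction}

Let $B^d_1$ denote the open unit ball of $\R^d$. Our first result is an example.

\begin{thm}\label{thm:three}
Let $d\ge3$, and let $\omega$ be a concave modulus of continuity with $\omega(r)/r\to\infty$ as $r\to0$. There exist $H\in C^\infty(\R^d;[1,2])$ and $u\in C(\overline{B^d_1})$, with $|u(x)-u(y)|\le\omega(|x-y|)$, such that
\[
H(Du)=c\qquad\text{in }B^d_1
\]
holds in the viscosity sense for all $c\in[1,2]$ simultaneously. In particular, $u$ can be H\"older continuous with every exponent less than one.
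\end{thm}

The operator $u\mapsto H(Du)$ is called \emph{single-valued} if no continuous function is a viscosity solution \cite{CL83,CEL84} for two different continuous right-hand sides. Whether this always holds was asked in \cite[Remark~2.5]{CIL92}. Evans \cite{Evans84} proved it in dimension one and for uniformly continuous $H$. Other sufficient conditions on $H$ were found by Frankowska \cite{Frankowska86} and by Newcomb and Su \cite{NS96}. By Rademacher's theorem a counterexample cannot be Lipschitz, so the assumption on $\omega$ above is sharp.

Tran and Yu \cite{TY26} recently found a counterexample in dimension four, and a planar one for a Hamiltonian that also depends on $x$. They asked whether an autonomous example exists in dimension two or three \cite[Remark~2]{TY26}. Theorem~\ref{thm:three} answers the question in dimension three. In the plane the answer is the opposite one, with no assumption beyond continuity.

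\begin{thm}\label{thm:two}
Let $\Om\subset\R^2$ be open, $H\in C(\R^2)$, and $u,f,g\in C(\Om)$. If
\[
H(Du)\le f\qquad\text{and}\qquad H(Du)\ge g\qquad\text{in }\Om
\]
in the viscosity sense, then $g\le f$. In particular, $u\mapsto H(Du)$ is single-valued.
\end{thm}

Thus single-valuedness holds for all continuous autonomous Hamiltonians exactly when $d\le2$.

\subsection{Settings}
We write $D^+u(x)$ and $D^-u(x)$ for the Fr\'echet superdifferential and subdifferential, and put
\[
\cA^\pm(u;\Om)=\overline{\bigcup_{x\in\Om}D^\pm u(x)}.
\]
Each of $D^\pm u$ is nonempty on a dense set. The inequality $H(Du)\le f$ means that $H\le f(x)$ on $D^+u(x)$ for all $x$, and $H(Du)\ge g$ means that $H\ge g(x)$ on $D^-u(x)$. As observed in \cite{TY26}, the problem is to decide whether one can have
\begin{equation}\label{eq:sep}
\cA^+(u;\Om)\cap\cA^-(u;\Om)=\emptyset .
\end{equation}
For a function $v$ and a vector $p$, we write $v_p(x)=v(x)-p\cdot x$.

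\subsection{Ideas of the proofs}
The example has the form $(1-t)F^0(x)+tF^1(x)$ with $x\in\R^2$. Two devices come from \cite{TY26}: an extra variable on which the function depends linearly, and the repeated insertion of cusps along cuts of polygons. With only one extra variable, a test gradient records just the number $F^1(x)-F^0(x)$. The new step is a staircase reparametrization that makes this number constant along each cut, so that it can distinguish ridges from valleys.

In the plane, \eqref{eq:sep} yields a curve $\Gamma$ that avoids $\cA^\pm$ and separates a supergradient from a subgradient. For $p\in\Gamma$ the function $u_p$ has no local extrema, and the angle of its gradient has a topological meaning away from a discrete set of saddles. We compare the level curves of $u_p$ for several large $p\in\Gamma$. The outcome is that gradients can pass from one side of $\Gamma$ to the other only across long segments on which $u$ is affine. The graph of $u$ is therefore ruled, and Lebesgue's theorem on monotone functions then contradicts \eqref{eq:sep}. Following superlevel sets to the boundary, and counting saddles by their index, are classical planar techniques; see \cite{Morse47} and, for viscosity solutions, \cite{Savin05}.

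\subsection*{Organization of the paper}
Sections~\ref{sec:lift} and~\ref{sec:pairs} contain the three-dimensional construction. Section~\ref{sec:plane} shows that \eqref{eq:sep} forces a planar function to have a ruled graph. In Section~\ref{sec:ruled} we exclude such graphs and prove the two theorems.

\section{From planar pairs to an autonomous Hamiltonian}\label{sec:lift}

For a pair $F=(F^0,F^1)$ of functions on a planar set, let
\[
F^t=(1-t)F^0+tF^1\quad(0\le t\le1),\qquad g_F=F^1-F^0 .
\]

\begin{lem}\label{lem:lift}
Let $A^\pm\subset\R^2\times\R$ be disjoint closed sets, let $L_n\to\infty$, and let $F_n$ be continuous pairs on $[0,1]^2$ converging uniformly to $F$. Suppose that, for $x\in(0,1)^2$, $t\in[0,1]$ and $p\in D^\pm F_n^t(x)$,
\begin{equation}\label{eq:alt}
|p|\ge L_n\qquad\text{or}\qquad (p,g_{F_n}(x))\in A^\pm .
\end{equation}
Then $U(x,t)=F^t(x)$ satisfies \eqref{eq:sep} in $(0,1)^3$.
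\end{lem}

\begin{proof}
Let $U_n(x,t)=F_n^t(x)$ and $(p,\tau)\in D^+U(x,t)$. Touch $U$ strictly from above at $(x,t)$ by a $C^1$ function with this gradient. Uniform convergence gives $(p_n,\tau_n)\in D^+U_n(x_n,t_n)$ with $(p_n,\tau_n)\to(p,\tau)$. Varying $x$ and $t$ separately shows that $p_n\in D^+F_n^{t_n}(x_n)$ and $\tau_n=g_{F_n}(x_n)$. For large $n$ we have $|p_n|<L_n$, so $(p_n,\tau_n)\in A^+$. Hence $\cA^+(U;(0,1)^3)\subset A^+$. The argument for $A^-$ is the same.
\end{proof}

\section{Construction of the planar pairs}\label{sec:pairs}

\subsection{Polygonal constructions}
Fix $\omega$ as in Theorem~\ref{thm:three}, and set
\[
\|h\|_\omega=\sup|h|+\sup_{x\ne y}\frac{|h(x)-h(y)|}{\omega(|x-y|)} .
\]
Choose $0<r_k\le2^{-k}\min\{1,\omega(r_k)\}$ and define
\[
\rho(r)=\sum_{k\ge1}r_k\bigl(1-e^{-r/r_k}\bigr).
\]
The $k$th term is at most $\min\{r,r_k\}\le2^{-k}\omega(r)$. Thus $\rho$ is bounded, concave, strictly increasing and smooth on $(0,\infty)$, with $\rho'(0+)=\infty$ and $\rho(r)/\omega(r)\to0$ as $r\to0$. Consequently,
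\begin{equation}\label{eq:small}
\sup|h_N|\to0\ \text{ and }\ |h_N(x)-h_N(y)|\le C\rho(|x-y|)
\quad\Longrightarrow\quad\|h_N\|_\omega\to0 .
\end{equation}
Let $w$ be the even $2$-periodic function equal to $\rho(y)-\rho(1-y)$ on $[0,1]$. Between integers, $|w'|\ge\rho'(1)>0$. It has minima at the even integers and maxima at the odd integers, all with infinite one-sided slopes.

By a polygon we mean a bounded open convex polygon. As in \cite{TY26}, let $b_P$ be a small multiple of the product of the squared distances to the lines containing the sides of $P$, so that
\[
0<b_P\le\min\{1,\dist(\cdot,\partial P)^2\},\qquad|Db_P|\le1\qquad\text{in }P.
\]
A pair $F$ is \emph{$L$-monotone} on $P$ if it is continuous on $\overline P$, smooth in $P$, and there is a nonempty open set of unit vectors $a$ such that, for $j=0,1$,
\[
D_aF^j\ge L\ \text{ in }P,\qquad D_aF^j(x)\to\infty\ \text{ as }\dist(x,\partial P)\to0 .
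\]

\begin{lem}\label{lem:polygon}
Let $F$ be $L$-monotone on $P$, with $L\ge8$. Let $T>L$, $\ep>0$, and let $Z\subset\R$ be finite. There are a pair $\widetilde F$, a subdivision of $P$ into finitely many polygons, and disjoint finite sets $Z^\pm\subset\R\setminus Z$ with the following properties.
\begin{enumerate}
\item $|\widetilde F-F|\le\ep\dist(\cdot,\partial P)^2$ and $\|\widetilde F-F\|_\omega\le\ep$.
\item $\widetilde F$ is $T$-monotone on each new polygon.
\item If $x\in P$ lies on a new edge and $p\in D^\pm\widetilde F^t(x)$ for some $t\in[0,1]$, then $|p|\ge L/8$ and $g_{\widetilde F}(x)\in Z^\pm$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose orthonormal coordinates in which $e_1$ is one of the directions of monotonicity and $P\subset\{x_2>0\}$. Put
\[
m=\Bigl(\frac1{\partial_1F^0}+\frac1{\partial_1F^1}\Bigr)^{-1}.
\]
Then $L/2\le m<\partial_1F^j$, and $m\to\infty$ at $\partial P$. Let $K\subset P$ be a compact convex set containing $\{m\le4T\}$. Take $\chi\in C_c^\infty(P;[0,1])$ equal to $1$ near $K$, and a smooth $h$ with $\partial_1h=m$ near $\supp\chi$. Fix $M>1$ with $M(\partial_1F^j-m)\ge4T$ on $K$.

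\step{Step 1 (Flattening the difference)}
Let $\phi$ be the continuous function that fixes the points of $N^{-1}\Z$ and, between consecutive ones, has first slope $0$ and then slope $M$. The vertical lines through its corners cut $P$ into strips. We call a strip \emph{flat} if $\phi'=0$ on it. With $\Phi(x)=(\phi(x_1),x_2)$, set
\[
F_1^j=F^j+\chi\bigl[(F^j-h)\circ\Phi-(F^j-h)\bigr].
\]
Where $\chi=1$ we have $g_{F_1}=g_F\circ\Phi$, which is independent of $x_1$ in a flat strip. As $N\to\infty$, $F_1\to F$ uniformly, $DF_1$ stays bounded on $\supp\chi$, and
\[
\partial_1F_1^j=m+(1-\chi+\chi\phi')(\partial_1F^j-m)+o(1)
\]
uniformly in the strips. For large $N$, therefore, $\partial_1F^j_1\ge m-1$. Moreover $\partial_1F_1^j\ge4T-1$, except at points of $K$ in flat strips. Hence there is $\kappa\in(0,1/2)$ such that, for unit vectors $a$ with $|a-e_1|<\kappa$,
\begin{equation}\label{eq:F1}
D_aF_1^j\ge m/2,\qquad D_aF_1^j\ge2T\ \text{ except at points of $K$ in flat strips.}
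\end{equation}
On $\supp\chi$ this follows from the gradient bound. Elsewhere $F_1=F$, and $D_aF^j\ge\frac12\partial_1F^j$ because $a-\frac12e_1$ points in a direction of monotonicity.

\step{Step 2 (Vertical edges)}
Let $c(x_1)=\sum_\xi\operatorname{sgn}(x_1-\xi)\rho(|x_1-\xi|)$, where the sum runs over the lines $x_1=\xi$ separating the strips. Put $F_2^j=F_1^j+\eta b_Pc$. For small $\eta>0$,
\[
D_aF_2^j\ge D_aF_1^j-\tfrac12+\tfrac12\eta b_Pc' .
\]
So $D_aF_2^j\to\infty$ at the boundary of every strip, uniformly for $|a-e_1|<\kappa$. At points of $P$ on the lines $x_1=\xi$, both one-sided derivatives of $F_2^t$ with respect to $x_1$ equal $+\infty$. Both semidifferentials are empty there.

\step{Step 3 (Horizontal edges)}
Let $R$ be a flat strip meeting $K$. For a large integer $N'$, common to all strips, let $I_R$ be the smallest interval with even endpoints that contains $\{N'x_2:x\in K\cap\overline R\}$. Let $w_R=w$ on $I_R$ and $w_R=w(0)+\rho(\dist(\cdot,I_R))$ elsewhere. Define
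\[
F_3^j=F_2^j+\frac\Lambda{N'}\,b_R(x)\,w_R(N'x_2)\qquad\text{in }R,
\]
and $F_3=F_2$ outside these strips. Cut $R$ along the lines $N'x_2=i$, $i\in I_R\cap\Z$. For large $N$ and $N'$ these cuts lie in $\{\chi=1\}$, so $g_{F_3}=g_{F_1}$ is constant on each of them.

On each piece of $R$, the derivative $w_R'(N'x_2)$ has a constant sign $\sigma$. For $|a-e_1|<\kappa$ with $\sigma a_2>\kappa/2$, and $N'$ large in terms of $\Lambda$,
\[
D_aF_3^j\ge D_aF_2^j-\tfrac12+\tfrac12\kappa\Lambda b_R\,|w_R'(N'x_2)| .
\]
The points of $R$ where $D_aF_2^j<T+2$ for some $a,j$ lie in a compact subset of $K\cap R$. There $b_R$ has a positive lower bound and $|w_R'|\ge\rho'(1)$. We can therefore fix $\Lambda$, independently of $N'$, so that $F_3$ is $(T+1)$-monotone on every piece. By \eqref{eq:F1}, the same holds on the strips that were not cut.

The perturbation is $O(\dist(\cdot,\partial R)^2)$, so the semidifferentials on the vertical edges remain empty. On a cut with $i$ even, the cusp gives $D^+F_3^t=\emptyset$. On a cut with $i$ odd, it gives $D^-F_3^t=\emptyset$. Every $p$ in the remaining semidifferential satisfies $p_1=\partial_1F_3^t\ge m-2$.

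\step{Step 4 (Separating the values)}
Set $\widetilde F=(F_3^0,F_3^1+\vartheta\chi x_2)$. For small $\vartheta$, property (2) holds and the last bound becomes $p_1\ge m-3\ge L/8$. Let $Z^+$ and $Z^-$ be the sets of values of $g_{\widetilde F}$ on the odd and the even cuts, respectively. The value on a cut is an affine function of $\vartheta$ with slope $i/N'>0$. Hence $Z^+$, $Z^-$ and $Z$ are pairwise disjoint for all but finitely many $\vartheta$. This gives (3).

Finally, (1) follows from \eqref{eq:small} when $N$ is large, then $\eta$ is small, then $N'$ is large, and then $\vartheta$ is small.
\end{proof}

\subsection{The iteration}

\begin{prop}\label{prop:three}
There is a function $U$ on $[0,1]^3$, with $\|U\|_\omega<\infty$, that satisfies \eqref{eq:sep} in $(0,1)^3$.
\end{prop}

\begin{proof}
Let $L_n=n+8$. For large $C$, the pair $F_0^0=F_0^1=C(w(x_1)+w(x_2))$ is $L_0$-monotone on $(0,1)^2$. Suppose that $F_{n-1}$ is $L_{n-1}$-monotone on each polygon of a subdivision into $k$ polygons. Apply Lemma~\ref{lem:polygon} to these polygons in turn, with $T=L_n$, $\ep=2^{-n}/k$, and $Z$ the union of all the sets $Z^\pm$ produced so far. This defines $F_n$. Let $Z_n^\pm$ be the union of the sets $Z^\pm$ from this stage.

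By (1), the sequence $F_n$ converges in $\|\cdot\|_\omega$. Also by (1), neither $g_{F_n}$ nor $D^\pm F_n^t$ changes on an edge once that edge has been created. Off the edges, $|DF^t_n|\ge L_n$. Thus \eqref{eq:alt} holds with
\[
A^\pm=\bigcup_{n\ge1}\{|p|\ge L_{n-1}/8\}\times Z_n^\pm .
\]
These sets are disjoint, and they are closed because the unions are locally finite. Lemma~\ref{lem:lift} applies.
\end{proof}

\section{From separated gradients to ruled graphs}\label{sec:plane}

This section is devoted to the following statement.

\begin{prop}\label{prop:segments}
Let $\Om\subset\R^2$ be open, let $u\in C(\Om)$ satisfy \eqref{eq:sep}, and let $O\Subset\Om$ be an open disc. Then every point of $O$ is joined to $\partial O$ by a segment on which $u$ is affine.
\end{prop}

Write $\cA^\pm=\cA^\pm(u;\Om)$ and $\cG=\R^2\setminus(\cA^+\cup\cA^-)$. We allow $O$ to be an ellipse, so that orientation-preserving affine changes of variables are available.

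\subsection{Paths and saddles}
A \emph{path from} $x\in O$ is a path in $\overline O$ that starts at $x$, never returns to $x$, and ends on $\partial O$. For $p\in\cG$, it is \emph{ascending} if $u_p>u_p(x)$ on it after the initial point, and \emph{descending} if $u_p<u_p(x)$ there. Such a path $\alpha$ is \emph{steep} if it is $1$-Lipschitz and
\[
|u_p(\alpha(s))-u_p(x)|\ge\delta s,\qquad\delta=\tfrac12\dist(p,\cA^+\cup\cA^-).
\]
Steep paths have bounded length. So if $(x_k,p_k)\to(x,p)$ in $O\times\cG$, steep paths for $(x_k,p_k)$ subconverge to a steep path for $(x,p)$.

Steep paths of both kinds start at every point. Indeed, $u_p(y)-\delta\sqrt{|y-x|^2+\eta^2}$ has no local maximum, by the choice of $\delta$. Letting $\eta\to0$, we find on each small circle $|y-x|=r$ a point with $u_p(y)\ge u_p(x)+\delta r$. Repeat this step until $\partial O$ is reached, and let $r\to0$. The descending case is symmetric.

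We will often use the fact that two paths in $\overline O$ with interlaced endpoints on $\partial O$ must meet. Call $x$ a \emph{saddle} for $p$ if the endpoints of two ascending paths from $x$ are interlaced with those of two descending paths from $x$.

\begin{lem}\label{lem:saddle}
The set of saddles is locally independent of $p\in\cG$ and has no accumulation point in $O$. If $x$ is not a saddle, then all ascending paths from $x$ enter the same component of $\{y\in\overline O:u_p(y)>u_p(x)\}$, and likewise for descending paths.
\end{lem}

\begin{proof}
The four paths at a saddle $x$ can be taken steep. To replace an ascending path $\alpha$, start steep ascending paths at $\alpha(s)$ and let $s\to0$. They miss the two descending paths, so the limit ends in the same boundary arc as $\alpha$. The descending paths are replaced in the same way. Steep paths remain ascending or descending for $|p'-p|<\delta$, which proves the local independence.

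Suppose that distinct saddles $x_k$ converge in $O$. Along a subsequence, the endpoints of their four steep paths converge. The four limits are distinct, because the values of $u_p$ at consecutive endpoints differ by a fixed amount. So for large $k,l$ the ascending paths from $x_k$ meet the descending paths from $x_l$. For $k\ne l$ this gives $u_p(x_k)<u_p(x_l)$, which is absurd by symmetry.

Finally, suppose that two ascending paths from $x$ enter different components. They contain a simple crosscut of $O$ through $x$. On either side of it, every small circle about $x$ contains an arc joining the two paths, and hence a point where $u_p\le u_p(x)$. Steep descending paths from these points cannot meet the crosscut. Their limits are descending paths from $x$ that end on opposite sides of it. Thus $x$ is a saddle.
\end{proof}

From now on, $\Gamma\subset\cG$ is a smooth Jordan curve or a smooth properly embedded line, and $S$ is the common set of saddles for $p\in\Gamma$.

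\subsection{Frames}
Identify $\partial O$ with $\R/2\pi\Z$ by the polar angle about an interior point. A \emph{lift} of a path $\alpha$ from $x$ is a continuous branch of $\arg(\alpha-x)$. Lifts of $\alpha$ correspond to lifts $[\alpha]\in\R$ of its endpoint. Two paths that meet only at $x$ have disjoint lifts in the universal cover of $\overline O\setminus\{x\}$, so these lifts have the same order near $x$ as on the boundary. In particular, if two such paths have lifted initial directions $\tau,\tau'$, then
\begin{equation}\label{eq:order}
\tau'<\tau+2\pi\quad\Longrightarrow\quad[\alpha']<[\alpha]+2\pi .
\end{equation}
The same conventions apply with a rectangle in place of $O$.

Let $x\in O\setminus S$ and $p\in\Gamma$. A \emph{frame} at $(x,p)$ is a choice of lifts for all ascending paths $\alpha$ and all descending paths $\beta$ from $x$ such that always
\[
[\beta]<[\alpha]<[\beta]+2\pi .
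\]
Since $x$ is not a saddle, a frame exists. It is unique up to a common shift in $2\pi\Z$.

Let $\zeta$ be the endpoint of an ascending path for $(x,p)$. Lemma~\ref{lem:saddle} and the compactness of steep paths give $\eta_0>0$ such that, for $(x',p')$ near $(x,p)$,
\begin{equation}\label{eq:stable}
\begin{gathered}
\text{the endpoint of each steep ascending path for $(x',p')$}\\
\text{is joined to $\zeta$ by a path in }\{u_{p'}>u_{p'}(x')+\eta_0\}.
\end{gathered}
\end{equation}
So $\zeta$ remains an ascending endpoint for $(x',p')$. The same holds for descending endpoints. We continue a frame to nearby points by keeping the lift of $\zeta$ fixed. This does not depend on $\zeta$, since the lift of one descending endpoint determines the lifts of all ascending ones, and conversely. Frames thus form a covering space of $(O\setminus S)\times\Gamma$. Continuation around a loop shifts a frame by an element of $2\pi\Z$, the \emph{monodromy} of the loop.

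\begin{lem}\label{lem:index}
For fixed $p$, a small counterclockwise circle about a saddle has negative monodromy.
\end{lem}

\begin{proof}
Let $x_0$ be the saddle, and assume $u_p(x_0)=0$. The endpoints of the steep ascending and of the steep descending paths from $x_0$ form two disjoint compact sets. Cover them by $2k$ disjoint open arcs, $k\ge2$, each containing endpoints of exactly one kind, with the kinds alternating. Lift these arcs to intervals
\[
\dots<I_j^+<I_j^-<I_{j+1}^+<\dots,\qquad I^\pm_{j+k}=I_j^\pm+2\pi .
\]
Steep paths from points near $x_0$ end in the arcs of their own kind. In the universal cover of $\overline O\setminus\{x_0\}$, each $I_j^\pm$ is joined to the puncture by a path $\sigma_j^\pm$ on which $\pm u_p>0$.

Let $x$ be a point of this cover near the puncture. If $u_p(x)\ge0$, a steep ascending path from $x$ ends, in the cover, at a point $\zeta^+$ of some $I_j^+$. The index $j$ does not depend on the path, since the paths $\sigma_l^-$ cannot be crossed. By compactness it is locally constant on $\{u_p\ge0\}$. Take the frame in which this path has lifted endpoint $\zeta^+-2\pi j$. If $u_p(x)\le0$, a steep descending path ends at some $\zeta^-\in I_i^-$, and we take the frame in which its lifted endpoint is $\zeta^--2\pi(i+1)$.

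When $u_p(x)=0$ we have $i\in\{j-1,j\}$. Otherwise $\sigma^+_{j+1}$ or $\sigma^+_{j-1}$ would end between $\zeta^+$ and $\zeta^-$, and so would meet the ascending path from $x$. But $\sigma_j^-$ and $\sigma_{j-1}^-$ prevent this. For both values of $i$ the two lifted endpoints differ by a number in $(0,2\pi)$, so the two frames agree. We have obtained a continuous choice of frames on the cover. One turn increases $\zeta^+$ by $2\pi$ and $j$ by $k$, so the monodromy is $2\pi(1-k)$.
\end{proof}

Frames record the angle of a gradient whenever there is one. Let $x\notin S$ and $q\in D^+u(x)$. If $(q-p)\cdot e<0$, a short segment in the direction $e$ begins a descending path. In a frame, the lifts of these directions fill an interval $(\theta-\frac{3\pi}2,\theta-\frac\pi2)$, where
\[
\theta=\theta(x,p)\equiv\arg(q-p)\pmod{2\pi}.
\]
The lifted angle along a steep ascending path then lies, near $x$, in a compact subset of $(\theta-\frac\pi2,\theta+\frac\pi2)$. For $q\in D^-u(x)$, we define $\theta$ by requiring that the directions $e$ with $(q-p)\cdot e>0$, which begin ascending paths, lift to $(\theta-\frac\pi2,\theta+\frac\pi2)$. In both cases, when the frame is continued along $\Gamma$, $\theta(x,\cdot)$ is a continuous branch of $\arg(q-\cdot)$.

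\subsection{Crossings of level curves}
Assume in this subsection and the next that $\Gamma$ is unbounded. For distinct $p,p'\in\Gamma$, let $\gamma$ be the arc of $\Gamma$ from $p$ to $p'$, and let $W(q)$ be the increment of $\arg(\,\cdot-q)$ along $\gamma$. The ordered pair $(p,p')$ is \emph{admissible} if $W(q)<2\pi$ for all $q\notin\gamma$.

\begin{lem}\label{lem:adm}
Suppose that two disjoint rays issue from $p$ and $p'$, meet $\gamma$ only at these points, and lie in the closed half-plane to the right of the oriented line $pp'$. Then $(p,p')$ is admissible.
\end{lem}

\begin{proof}
Close up the chord $[p,p']$ by the two rays and a large circular arc in that half-plane. This gives a clockwise Jordan curve. Closing up $\gamma$ in the same way gives another Jordan curve, which is also clockwise because it shares the outer circular arc. Let $n_0,n\in\{0,-1\}$ be their winding numbers about a point $q$ that is off $\gamma$, the rays and the line. Then $W(q)=W_0+2\pi(n-n_0)$, where $W_0\in(-\pi,\pi)$ is the increment along the chord.

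If $q$ is to the left of the line, then $n_0=0$ and $W(q)<\pi$. If it is to the right, then $W_0<0$ and $W(q)<2\pi$. So $W\le2\pi$ off $\gamma$. The inequality is strict because $W$ is a nonconstant harmonic function.
\end{proof}

Let $Q\subset O\setminus S$ be a closed rectangle with sides parallel to the axes. Choose frames continuously over a neighborhood of $Q$, for all $p\in\Gamma$. Fix finitely many \emph{levels} $(p,t)\in\Gamma\times\R$ and finitely many \emph{marked} interior points of $Q$.

We now regularize $u$. Modify it away from $\overline O$ so that it is bounded and uniformly continuous on $\R^2$. For $0<\sigma\le\ep$, put
\[
v(z)=\sup_x\Bigl(u(x)-\frac{|x-z|^2}{2\ep}\Bigr),\qquad
\psi(z)=\inf_y\sup_x\Bigl(v(x)-\frac{|x-y|^2}{2\sigma}+\frac{|y-z|^2}{2\sigma}\Bigr).
\]
By \cite{LL86}, $\psi\in C^{1,1}$ and $\psi\to u$ uniformly as $\ep\to0$. Also $\psi\ge v$ and $\operatorname{Lip}\psi\le\operatorname{Lip}v$. Call $z$ a \emph{contact point} if $\psi(z)=v(z)$. If $\hat z$ attains the supremum defining $v(z)$ at such a point, then
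\begin{equation}\label{eq:contact}
D\psi(z)\in D^+u(\hat z),\qquad\psi(z+h)-\psi(z)\ge u(\hat z+h)-u(\hat z)\quad\text{for all }h .
\end{equation}

Given $\eta>0$, fix $\ep$ so small that $|\psi-u|<\eta$ and $|\hat z-z|<\eta$. The semiconvex function $v$ has a second-order expansion almost everywhere, by Alexandrov's theorem. Hence the set $E$ of non-contact points in $Q$ has measure tending to $0$ as $\sigma\to0$. So do its images under the uniformly Lipschitz maps $(\psi_p,\psi_{p'})$. Moreover, the critical values of a $C^{1,1}$ function on $\R^2$ form a null set \cite{Bates93}. For small $\sigma$, we can therefore move each $t$ by less than $\eta$ so that:
\begin{itemize}
\item the level sets $\{\psi_p=t\}$ are regular and transverse to $\partial O$ and $\partial Q$;
\item level sets with different $p$ meet in $Q$ only at contact points.
\end{itemize}

Orient the level curves so that the larger values lie on the left. A \emph{$p$-arc} is a component $K$ of $\widehat K\cap Q$, where $\widehat K$ is a component of one of the sets $\{\psi_p=t\}\cap\overline O$ that has its endpoints on $\partial O$. Let $\tau$ be a continuous lift of the tangent direction of $K$. From an interior point of $K$, follow $K$ backward with initial direction $\tau-\pi$, and forward with initial direction $\tau$. This lifts the two endpoints on $\partial Q$ to numbers
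\[
a(K)<b(K)<a(K)+2\pi ,
\]
which by continuity do not depend on the starting point.

\begin{lem}\label{lem:arcs}
For small $\eta$, the lifts $\tau$ can be chosen so that the following hold.
\begin{enumerate}
\item If $(p,p')$ is admissible, and a $p$-arc $K$ meets a $p'$-arc $K'$, but not on $\partial Q$, then
\[
a(K')-a(K)<2\pi,\qquad b(K')-b(K)<2\pi .
\]
\item Let $x$ be marked, and let $(p,u_p(x))$ be one of the levels. Suppose that a straight ray from $x$ is descending, and let $r$ be its exit point from $Q$, lifted by the frame. Then some $p$-arc $K$ of that level passes within $o(1)$ of $x$ as $\eta\to0$, and satisfies $a(K)<r<b(K)$. For an ascending ray the conclusion is $b(K)<r<a(K)+2\pi$.
\item If $(p,t)$ is a level with $u_p>t$ on the left side of $Q$ and $u_p<t$ on the right side, then some $p$-arc of that level runs from the bottom of $Q$ to the top.
\end{enumerate}
\end{lem}

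\begin{proof}
\step{Step 1 (Choice of the lifts)}
By \eqref{eq:stable} and compactness, there is $\eta_0>0$ with the following property. If $z\in Q$ and $|z'-z|<\eta_0$, the endpoints of any steep ascending paths $\alpha,\alpha'$ from $z,z'$ are joined by a path $\Pi$ in $\{u_p>u_p(z)+\eta_0\}$, and $[\alpha']$ is also the lift of its endpoint in the frame at $z$.

Let $z\in K$ and $2\eta<\eta_0$, and let $\beta$ be a descending path from $z$. The connected set $\widehat K\cup\beta$ misses $\Pi$. No lift of the endpoint of $\beta$ lies between $[\alpha]$ and $[\alpha']$, so no lift of an endpoint of $\widehat K$ does either. Consequently, as $z$ runs over $K$, all the numbers $[\alpha]$ and $[\alpha']$ stay in one interval $I$ between consecutive lifts of the endpoints of $\widehat K$.

A lift $\tau$ extends along $\widehat K$ and defines lifted endpoints $\hat a<\hat b<\hat a+2\pi$ on $\partial O$. If $I$ projects to the left of $\widehat K$, choose $\tau$ so that
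\begin{equation}\label{eq:norm}
I=(\hat b,\hat a+2\pi).
\end{equation}
Otherwise choose it arbitrarily.

\step{Step 2 (Proof of (1))}
Let $z\in K$ be a contact point, let $q=D\psi(z)$, and let $\alpha$ be a steep ascending path from $\hat z$. Fix a small $s_0>0$ independent of $\eta$. Form a path from $z$ by following $\alpha(s)+z-\hat z$ for $s\le s_0$, then a segment to $\alpha(s_0)$, and then the rest of $\alpha$. On this path $\psi_p>\psi_p(z)$ after the initial point. This follows from \eqref{eq:contact} on the first part, and from steepness on the others when $\eta$ is small. So the path lies to the left of $\widehat K$, and \eqref{eq:norm} applies.

The later parts stay a fixed distance from $z$ and $\hat z$. Hence, when the new path is lifted to end at $[\alpha]\in I$, its initial angles are those of $\alpha$. They lie in $(\tau(z),\tau(z)+\pi)$ by \eqref{eq:norm}, and within $\pi/2$ of $\theta(\hat z,p)$. Since $\tau(z)+\pi/2\equiv\arg(q-p)$, we get
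\[
\tau(z)=\theta(\hat z,p)-\pi/2 .
\]
At any common point of $K$ and $K'$, the lifted tangent directions therefore satisfy
\[
\tau'-\tau=\theta(\hat z,p')-\theta(\hat z,p)=W(q)<2\pi .
\]
From the last common point along $K$, the two forward halves do not meet again, and \eqref{eq:order} gives the inequality for $b$. The first common point and the backward halves give the inequality for $a$.

\step{Step 3 (Proof of (2) and (3))}
In (2), let $\beta$ be the descending ray and let $\alpha$ be an ascending path from $x$. The path $\alpha^{-1}\beta$ goes from $\{\psi_p>t\}$ to $\{\psi_p<t\}$, and meets the level set only in initial pieces of $\alpha$ and $\beta$ that shrink to $x$. Closed level curves have intersection number zero with it. So some $\widehat K$ has the endpoint of $\alpha$ on its left and that of $\beta$ on its right.

Let $z$ be the last point of $\widehat K$ on $\alpha^{-1}\beta$, and let $K$ be the arc containing $z$. By \eqref{eq:stable} and the argument of Step~1, $[\alpha]\in I$. Then \eqref{eq:norm} gives $\hat a<[\beta]<\hat b$. The rest of the path after $z$, lifted to end at $[\beta]$, thus lies between the two lifted halves of $\widehat K$. Stopping these three paths at $\partial Q$ gives $a(K)<r<b(K)$. For an ascending ray, take $\alpha$ to be the ray and $z$ to be the first point of $\widehat K$.

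For (3), extend a horizontal segment across $Q$ by an ascending path at its left end and a descending path at its right end. The extensions miss the level set. Counting intersections as before, some $p$-arc has positive upward intersection number with the segment. It misses the lateral sides of $Q$, so it runs from the bottom to the top.
\end{proof}

\subsection{An end of the separating curve}
Fix an end of $\Gamma$. Choose $p^n\to\infty$ along it with $\nu_n=p^n/|p^n|\to\nu$. Let $\perp$ denote rotation by $\pi/2$, and put
\[
T_np=\bigl(p\cdot\nu_n/|p^n|,\ p\cdot\nu_n^\perp\bigr),\qquad
B=[\tfrac12,\tfrac32]\times[-1,1],\qquad
\varphi_m(p)=\frac{p_2-m}{p_1}.
\]
Let $\gamma_n$ be the arc of $\Gamma$ that starts at $p^n$, heads toward this end, and stops when its image under $T_n$ reaches $\partial B$. After passing to subarcs and a subsequence, we may assume that $T_n\gamma_n$ converges in the Hausdorff sense to a continuum $C\subset B$ with more than one point, and that for some $m_*\in\R$
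\begin{equation}\label{eq:mstar}
\begin{gathered}
\text{if $m\ne m_*$, then on any subarcs of $T_n\gamma_n$ with diameters bounded below,}\\
\text{the oscillation of $\varphi_m$ is bounded below for large $n$.}
\end{gathered}
\end{equation}
Indeed, if this property holds for every $m$, take $m_*=0$. If it fails for some $m$, call that value $m_*$ and replace $\gamma_n$ by the offending subarcs. The new limit lies on a level line of $\varphi_{m_*}$, where every other $\varphi_m$ is injective.

A point $x\in O\setminus S$ is \emph{$n$-calm} of type $+$ or $-$ if, respectively,
\[
u(x+s\nu_n)\le u(x)+\tfrac14|p^n|s\qquad\text{or}\qquad u(x-s\nu_n)\ge u(x)-\tfrac14|p^n|s
\]
for all $s\ge0$ until the ray reaches $\partial O$. For all $p\in\gamma_n$ this ray is then descending, respectively ascending. Fix a value of $\arg\nu_n$. A frame lifts the direction of the ray to $\arg\nu_n+2\pi\ell$, respectively $\arg\nu_n+\pi+2\pi\ell$. The integer $\ell=\ell(x)$ is the \emph{label} of $x$. It does not change when the frame is continued along $\gamma_n$.

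A point $z$ is \emph{good} if there are $h_\pm>0$ such that the segment from $z-h_-\nu^\perp$ to $z+h_+\nu^\perp$ lies in $O\setminus S$, and both slopes
\[
m_\pm=\frac{u(z\pm h_\pm\nu^\perp)-u(z)}{\pm h_\pm}
\]
differ from $m_*$. The good points form an open set. The next lemma is the heart of the proof.

\begin{lem}\label{lem:labels}
Let $z$ be good, and choose frames continuously near $z$. If $x_n,y_n\to z$ are $n$-calm and $|p^n|\,|x_n-y_n|\to0$, then $\ell(x_n)=\ell(y_n)$ for large $n$. The same holds along any subsequence.
\end{lem}

\begin{proof}
\step{Step 1 (Rescaling)}
Use coordinates $(X,Y)$ for the point $x_n+X\nu_n/|p^n|+Y\nu_n^\perp$, and subtract $u(x_n)$ from $u$. Gradients transform by $T_n$, so we now regard $\gamma_n$ as a subset of $B$. Both calm points tend to the origin. On $Q=[-R,R]\times[-h_-,h_+]$, the rescaled functions converge uniformly to
\[
u_\infty(Y)=u(z+Y\nu^\perp)-u(z),
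\]
and $Q\subset O\setminus S$ for large $n$.

For each $n$ we use Lemma~\ref{lem:arcs}, with the two calm points marked, with the finitely many levels needed below, and with $\eta=\eta_n\to0$ sufficiently small. A $p$-arc of level $-p_1s+o(1)$ lies within horizontal distance $o(1)$ of the graph
\[
X=s+\frac{u_\infty(Y)-p_2Y}{p_1}.
\]
We say that the arc has \emph{position} $s$. With $\varphi_\pm=\varphi_{m_\pm}$, this graph has
\begin{equation}\label{eq:ends}
X=s-h_+\varphi_+(p)\ \text{ at the top},\qquad X=s+h_-\varphi_-(p)\ \text{ at the bottom}.
\end{equation}
Take $R$ so large that these graphs stay away from the lateral sides for $p\in B$ and $|s|\le1$. Measure angles on $\partial Q$ from the origin. The angle lies in $(0,\pi)$ on the top and increases to the left. It lies in $(-\pi,0)$ on the bottom and increases to the right.

We use two kinds of arcs, each with a label $\ell$. Write $a_0=a-2\pi\ell$ and $b_0=b-2\pi\ell$. A \emph{through arc} is given by Lemma~\ref{lem:arcs}(3), and its label is defined by $b_0\in(0,\pi)$. Then also $a_0\in(-\pi,0)$. The \emph{arc of a calm point} is given by Lemma~\ref{lem:arcs}(2). It has position $0$, and we give it the label of that point. Then
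\begin{equation}\label{eq:types}
a_0<0<b_0\quad\text{for type }+,\qquad-\pi<a_0<b_0<\pi\quad\text{for type }-.
\end{equation}
Call an arc \emph{standard at the top} if $b_0\in(0,\pi)$, and \emph{standard at the bottom} if $a_0\in(-\pi,0)$. Since $b_0-a_0<2\pi$, the arc of a calm point has at least one of these properties.

For $p,p'\in B$, let
\[
J(p,p')=\bigl(\varphi_+(p')-\varphi_+(p)\bigr)\bigl(\varphi_-(p')-\varphi_-(p)\bigr).
\]
Below, $c>0$ is independent of $n$, and we fix $s\in(0,1)$ with $2s<c\min\{h_+,h_-\}$. By \eqref{eq:ends}, the arcs that we compare do not meet on $\partial Q$.

\step{Step 2 (The case where $J$ takes a negative value on $C\times C$)}
Let $p,p'$ minimize $J$ on $\gamma_n\times\gamma_n$. Order them so that
\[
\varphi_+(p')-\varphi_+(p)\ge c,\qquad\varphi_-(p')-\varphi_-(p)\le-c .
\]
Both $\varphi_\pm$ are strictly monotone on the part of the line $pp'$ in $\{p_1>0\}$. By minimality, $\gamma_n$ does not meet this line outside $[p,p']$. Lemma~\ref{lem:adm} shows that $(p,p')$ and $(p',p)$ are both admissible. So a $p$-arc $K$ and a $p'$-arc $K'$ that meet satisfy $|a(K')-a(K)|<2\pi$ and $|b(K')-b(K)|<2\pi$. Their labels are then equal provided that
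\begin{equation}\label{eq:both}
b_0(K')>b_0(K),\qquad a_0(K')<a_0(K).
\end{equation}

Let $K$ be a through $p$-arc of position $-s$, and let $K'$ be a through $p'$-arc of position $s$. Near $Y=0$ the arc $K'$ is to the right of $K$. By \eqref{eq:ends}, it is to the left of $K$ at the top and at the bottom. So the arcs meet, \eqref{eq:both} holds, and they have a common label $\ell_0$.

The same reasoning applies when $K'$ is replaced by the $p'$-arc of a calm point of type $+$. Indeed, by \eqref{eq:types} a nonstandard end of this arc has $b_0>\pi$ or $a_0<-\pi$, so \eqref{eq:both} still holds. It also applies when $K$ is replaced instead by the $p$-arc of a calm point of type $-$, where a nonstandard end has $b_0<0$ or $a_0>0$. Hence both calm points have label $\ell_0$.

\step{Step 3 (The case where $J\ge0$ on $C\times C$)}
By \eqref{eq:mstar}, the interval $\varphi_+(C)$ has interior points $c_1<c_2<c_3<c_4$. Let $P_i$ be the point of $\gamma_n\cap\{\varphi_+=c_i\}$ farthest from $(0,m_+)$. The rays from the points $P_i$ directed away from $(0,m_+)$ satisfy the hypothesis of Lemma~\ref{lem:adm}. So each pair $(P_i,P_{i+1})$ is admissible.

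Take a subarc of $\gamma_n$ whose image under $\varphi_+$ is the middle third of $[c_i,c_{i+1}]$. Since $J\ge-o(1)$ on $\gamma_n\times\gamma_n$, on this subarc
\[
\varphi_-(P_i)-o(1)\le\varphi_-\le\varphi_-(P_{i+1})+o(1).
\]
With \eqref{eq:mstar}, this gives $\varphi_\pm(P_{i+1})-\varphi_\pm(P_i)\ge c$. By \eqref{eq:ends}, for positions in $[-s,s]$, a $P_{i+1}$-arc is to the left of a $P_i$-arc at the top, and to its right at the bottom. Suppose that two such arcs meet, and that both are standard at the top or both are standard at the bottom. Then Lemma~\ref{lem:arcs}(1) shows that the label of the $P_{i+1}$-arc is at most that of the $P_i$-arc.

The $P_4$-arc of $x_n$ meets a through $P_3$-arc $K_3$: use position $-s$ if it is standard at the top, and position $s$ otherwise. The $P_1$-arc of $y_n$ meets a through $P_2$-arc $K_2$: use position $s$ if it is standard at the top, and position $-s$ otherwise. The arcs $K_2$ and $K_3$ meet because their endpoints are interlaced. Therefore
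\[
\ell(x_n)\le\ell(K_3)\le\ell(K_2)\le\ell(y_n).
\]
Exchanging the two calm points gives equality.
\end{proof}

\begin{lem}\label{lem:good}
\begin{enumerate}
\item Suppose that a path of good points joins two points that are $n$-calm for all large $n$. If frames are continued along it, their labels agree for large $n$. A loop of good points has monodromy zero.
\item Every point of $O$ that is not good is joined to $\partial O$ by a segment on which $u$ is affine.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $z$ on the path, let $x$ maximize $u-\frac14|p^n|\,|\cdot-z|$ on $\overline O$. Then $\frac14|p^n|\,|x-z|\le u(x)-u(z)$. By uniform continuity, $|x-z|=o(1/|p^n|)$ uniformly in $z$. For large $n$ the point $x$ is $n$-calm of type $+$. We can therefore follow the path by a chain of $n$-calm points with steps of size $o(1/|p^n|)$. If two consecutive labels differed for infinitely many $n$, Lemma~\ref{lem:labels} would fail at a limit point on the path. Both assertions follow.

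(2) Regard $\nu^\perp$ as vertical, and call a vertical segment \emph{critical} if $u$ is affine on it with slope $m_*$. We first show that every saddle $z$ is joined to $\partial O$ by a critical segment.

Suppose not. Then $u(y)-m_*y\cdot\nu^\perp$ takes different values at the ends of some vertical segment in $O\setminus S$ above $z$. A point $z^+$ of this segment with a strictly intermediate value is good. In the same way there is a good point $z^-$ below $z$. Consider a thin rectangle whose horizontal sides are centered at $z^\pm$. These sides consist of good points. The lateral sides, prolonged over the heights of the two segments, miss the discrete set $S$. By continuity, their prolongations above and below are not critical. So the lateral sides also consist of good points. By (1), the boundary of the rectangle has monodromy zero. But it encloses $z$, so its monodromy is negative by Lemma~\ref{lem:index}.

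Now let $x\notin S$ be a point that is not good. A critical segment joins $x$ to $\partial O$ or to a saddle $z$. In the second case, the critical segment from $z$ to $\partial O$ either prolongs it or passes through $x$. Either way, $x$ is joined to $\partial O$ by a critical segment.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:segments}}
The points with the required property form a relatively closed subset of $O$. It is enough to find one in each disc $V\subset O$.

Choose $x,y\in V$, $q\in D^+u(x)$ and $q'\in D^-u(y)$. Take a smooth function on $\R^2$ equal to $1$ on $\cA^+$ and to $2$ on $\cA^-$, and a regular value in $(1,2)$. Some component $\Gamma\subset\cG$ of that level set separates $q$ from $q'$.

We may assume that $x,y\notin S$. To see this for $x$, move $q$ to a boundary point of the closed convex set $D^+u(x)\ne\R^2$. This does not change its side of $\Gamma$. Let $\phi\in C^1$ touch $u$ strictly from above at $x$, with $D\phi(x)=q$. For small $e$ with $q+e\notin D^+u(x)$, the function $u_e-\phi$ has a local maximum at a point $x'\ne x$ close to $x$. Then $x'\notin S$, and $D^+u(x')$ contains a vector close to $q$.

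If $\Gamma$ were a Jordan curve, the loops $\{x\}\times\Gamma$ and $\{y\}\times\Gamma$ would have the same monodromy, because $O\setminus S$ is connected. Computed from $\theta$, these monodromies are $2\pi$ times the winding numbers of $\Gamma$ about $q$ and $q'$, which differ. So $\Gamma$ is unbounded.

Suppose that every point of $V$ is good for both ends of $\Gamma$, and choose frames continuously on $V\times\Gamma$. For either end, $x$ and $y$ are $n$-calm for large $n$, of types $+$ and $-$. For $p\in\gamma_n$ we have
\[
\theta(x,p)=\arg\nu_n+\pi+2\pi\ell(x)+o(1),
\]
and the same formula holds at $y$. By Lemma~\ref{lem:good}(1), $\theta(x,p)-\theta(y,p)$ tends to $0$ along a sequence going to each end. But this difference is a continuous branch of $\arg\frac{p-q}{p-q'}$ on $\Gamma$, in complex notation. Since $\Gamma$ separates $q$ from $q'$, its limits at the two ends differ by $\pm2\pi$.

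Hence some point of $V$ is not good for one of the ends, and Lemma~\ref{lem:good}(2) applies. \qed

\section{Ruled graphs}\label{sec:ruled}

\subsection{A common limiting gradient}

\begin{prop}\label{prop:ruled}
Let $O\subset\R^2$ be an open disc and $u\in C(\overline O)$. If every point of $O$ is joined to $\partial O$ by a segment on which $u$ is affine, then $\cA^+(u;O)\cap\cA^-(u;O)\ne\emptyset$.
\end{prop}

\begin{proof}
Assume that the sets $\cA^\pm=\cA^\pm(u;O)$ are disjoint. In particular, $u$ is not affine on any open set.

\step{Step 1 (A family of disjoint segments)}
If finitely many relatively closed sets cover an open set, one of them has an interior point. So, after a rotation, there is a disc $V\Subset O$ in which each point has such a segment with direction within $\pi/4$ of the upward vertical. Call these segments rays. Two rays \emph{form a triangle} if they start at distinct points of $V$ of equal height and meet in $V$. We may assume that this never happens, after shrinking $V$ and the family of rays.

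Indeed, suppose that two rays bound an open triangle $T$. Each ray from $T$ meets one of its two upper sides. So there is a disc $V'\subset T$ in which every point has a ray meeting the same side $\Lambda$. Keep only these rays. Let $l,l_0$ be affine functions with $l=u$ and $l_0=0$ on $\Lambda$, and $l_0>0$ in $T$. Then $(u-l)/l_0$ is constant on the part in $T$ of each remaining ray. If two of them formed a triangle in $V'$, every remaining ray from that triangle would meet one of the two. The quotient would be constant on the triangle, and $u$ would be affine there, which is excluded.

Choose one ray from each point of a short horizontal segment in $V$. After an affine change of variables, the segment has height $-1$, and the rays contain disjoint segments
\[
\{(s+t\mu(s),t):|t|\le1\}\subset V,\qquad s\in\Sigma .
\]
Disjointness makes $\mu$ $1$-Lipschitz. Replace $\Sigma$ by its closure, and extend $\mu$ to a $1$-Lipschitz function on the convex hull $I$ of $\Sigma$. The points $s-\mu(s)$, $s\in\Sigma$, cover an interval, so $\Sigma$ has positive measure. The map $\Psi(s,t)=(s+t\mu(s),t)$ is bi-Lipschitz on $I\times[-\frac12,\frac12]$. For $s\in\Sigma$, the function $U(s,t)=u(\Psi(s,t))$ is affine in $t$, with slope $k(s)$ say. Both semidifferentials of $u$ at $\Psi(s,t)$ then lie on the line
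\[
\mathcal L_s=\{q_\lambda(s):\lambda\in\R\},\qquad q_\lambda(s)=(\lambda,\,k(s)-\lambda\mu(s)).
\]

\step{Step 2 (Envelopes along the segments)}
For rational $\lambda$ and rational $a\in(-\frac14,\frac14)$, define continuous functions on $I$ by
\[
M^\pm_{\lambda,a}(s)=\max_{|t|\le1/2}\Bigl(\pm\bigl[U(s,t)-\lambda(s+t\mu(s))\bigr]-C_\lambda(t-a)^2\Bigr).
\]
Here $C_\lambda$ is so large that all maximizers satisfy $|t-a|<\frac18$. For $s\in\Sigma$ the only maximizer is
\[
t^\pm_a=a\pm\frac{k(s)-\lambda\mu(s)}{2C_\lambda}.
\]
As $a$ varies, these points are dense in an interval containing $(-\frac18,\frac18)$.

An interior local maximum of $M^\pm_{\lambda,a}$, with maximizer $t$, gives $(\lambda,\pm2C_\lambda(t-a))\in\cA^\pm$. So if $s\in\Sigma$ is interior to $I$ and $q_\lambda(s)\notin\cA^\pm$, then $M^\pm_{\lambda,a}$ has no local maximum near $s$. It then consists of at most two monotone pieces near $s$, and is differentiable almost everywhere there. We can therefore fix a density point $s_0$ of $\Sigma$ at which $\mu$ is differentiable and such that, for all rational $\lambda,a$ and both signs,
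\[
q_\lambda(s_0)\notin\cA^\pm\quad\Longrightarrow\quad M^\pm_{\lambda,a}\text{ is differentiable at }s_0 .
\]
The map $\Psi^{-1}$ is differentiable at each point $\Psi(s_0,t)$, $|t|<\frac12$. Hence differentiability of $M^\pm_{\lambda,a}$ at $s_0$ implies $D^\pm u(\Psi(s_0,t_a^\pm))\ne\emptyset$.

Since $\cA^\pm$ is closed, we conclude: if $\mathcal L_{s_0}\not\subset\cA^\pm$, there are vectors
\[
q^\pm(t)\in D^\pm u(\Psi(s_0,t))\subset\mathcal L_{s_0}\cap\cA^\pm
\]
for a dense set of $t\in(-\frac18,\frac18)$. By disjointness, the hypothesis holds for at least one sign. The conclusion for that sign gives the hypothesis for the other. So both $q^+(t)$ and $q^-(t)$ exist on dense sets.

\step{Step 3 (Matching the gradients)}
Put $c^\pm(t)=q_1^\pm(t)\,(1+t\mu'(s_0))$. As $s\to s_0$,
\[
\pm\bigl[U(s,t)-U(s_0,t)-c^\pm(t)(s-s_0)\bigr]\le o(|s-s_0|).
\]
Fix $t_1<t_2$ at which $q^+$ exists, and let $t=(1-\vartheta)t_1+\vartheta t_2$, $0<\vartheta<1$, be a point at which $q^-$ exists. The function $U(s,\cdot)$ is affine for $s\in\Sigma$, and $\Sigma$ accumulates at $s_0$ from both sides. The three inequalities therefore force
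\[
c^-(t)=(1-\vartheta)c^+(t_1)+\vartheta c^+(t_2).
\]
Letting $t\to t_1$ gives $q_1^-(t)\to q_1^+(t_1)$. Both vectors lie on $\mathcal L_{s_0}$, so $q^-(t)\to q^+(t_1)$. Thus $q^+(t_1)\in\cA^+\cap\cA^-$, a contradiction.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Take $U$ from Proposition~\ref{prop:three}, and set
\[
u(x)=\kappa\,U\bigl(\tfrac12+\tfrac14x_1,\ \tfrac12+\tfrac14x_2,\ \tfrac12+\tfrac14x_3\bigr),\qquad x\in\overline{B_1^d}.
\]
For small $\kappa>0$, this function has modulus of continuity $\omega$. The sets $\cA^\pm(u;B^d_1)$ are contained in $\frac\kappa4\cA^\pm(U;(0,1)^3)\times\{0\}$, so they are disjoint. Choose $H\in C^\infty(\R^d;[1,2])$ equal to $1$ on $\cA^+(u;B_1^d)$ and to $2$ on $\cA^-(u;B_1^d)$. Both viscosity inequalities then hold for every $c\in[1,2]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
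Suppose that $f(x_0)<g(x_0)$. Shrink $\Om$ around $x_0$ so that $f\le c_1<c_2\le g$ in $\Om$. By continuity, $H\le c_1$ on $\cA^+(u;\Om)$ and $H\ge c_2$ on $\cA^-(u;\Om)$. Hence \eqref{eq:sep} holds. On any disc $O\Subset\Om$, Propositions~\ref{prop:segments} and~\ref{prop:ruled} now give a contradiction.
\end{proof}

\begin{rem}
Autonomy cannot be dropped from Theorem~\ref{thm:two}, since \cite[Theorem~1.2]{TY26} gives a planar counterexample with a smooth Hamiltonian $K(x,p)$. Our proof uses autonomy to obtain a single curve $\Gamma$ that the semidifferentials avoid at all points of the disc.
\end{rem}

\begin{rem}
Scaling carries Theorem~\ref{thm:three} to every bounded domain in $\R^d$, $d\ge3$. Like the autonomous example of \cite{TY26}, the construction is local, and we make no claim about counterexamples on all of $\R^d$.
\end{rem}

\end{document}
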